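\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\ob}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title{Elliptic Littlewood identities by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rains's elliptic Littlewood identities and of the
associated vanishing integral. As a function of one parameter, the integral
attached to a partition is a theta function, and it has more zeros than its
degree allows unless every column of the partition has even length. The same
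count determines the nonzero values. Both forms of the Littlewood identity
then follow by inverting triangular matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Littlewood's identity
\[
\sum_\mu s_{\mu^2}(x)=\prod_{i<j}(1-x_ix_j)^{-1},
\qquad \mu^2:=(\mu_1,\mu_1,\mu_2,\mu_2,\dots),
\]
has a $q,t$-analogue due to Macdonald \cite[Ex.~VI.7.4]{Mac}, which Rains
\cite{litt} lifted to the elliptic level in two forms. One is a
transformation of sums of elliptic binomial coefficients
\cite[Thm.~4.5]{litt}. The other involves skew interpolation functions
\cite[Thm.~4.4]{litt}, and its normalizing constant is an explicit product
\cite[Thm.~4.2]{litt}. The first form also has an integral version
\cite[Thm.~4.7]{litt}. This is equivalent to the statement that a certain
integral of a biorthogonal function vanishes unless the index has the form
$\mu^2$, and has an explicit value when it does \cite[Cor.~4.9]{litt}, which
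extends a theorem of Rains and Vazirani \cite{vanish}. We reprove all five
statements in their original generality.

The proofs in \cite{litt} are modelled on Macdonald's. One develops a skew
elliptic Cauchy identity, verifies a one-variable Littlewood identity between
explicit products, and adds variables by induction. Analytic continuation
gives the general transformation, a second continuation gives the integral,
and the vanishing comes last. The generalizations in \cite{kernel} build on
this work and on the theory of the interpolation kernel.

We start from the other end, because the vanishing has a direct explanation.
Let $\lambda^+=(\lambda_1,\lambda_3,\dots)$ and
$\lambda^-=(\lambda_2,\lambda_4,\dots)$. Suitably normalized, the integral
indexed by $\lambda$ is symmetric in four parameters $t_0,\dots,t_3$. If we
vary $t_2$ with $t_2t_3$ fixed, it is a holomorphic theta function, and has
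$2|\lambda|$ zeros unless it vanishes identically. Each box of $\lambda^+$
gives a visible zero, which the symmetry turns into four. So the integral
vanishes unless
\[
4|\lambda^+|\le 2|\lambda|,
\]
that is, unless $\lambda^+=\lambda^-$. In that case we know all the zeros, and
hence the value up to a constant. The constant is fixed at a point where the
Littlewood identity is a tautology. Neither the skew Cauchy identity nor the
one-variable identity is needed, here or later.

No result of \cite{litt} is assumed. We use only the general facts about
interpolation functions recalled below, none of which relates base $t$ to
base $t^2$. Several preliminary observations do come from \cite{litt}: the
factorization in Lemma~\ref{lem:poles}, the dictionary between the sum and the
two integrals, and the formulas \eqref{eq:branch} and \eqref{eq:lift}. Their
short proofs are included. Evaluating an integral by locating its zeros in a
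parameter is a familiar device (compare \cite{GX} for the $q$-Dyson constant
term), as is testing a skew identity against a basis of nonskew functions
(compare the proof of \cite[Thm.~3.7]{litt}).

Section~\ref{sec:van} contains the count. Section~\ref{sec:binom} reads off
the identity for binomial coefficients, and Section~\ref{sec:skew} deduces the
one for skew interpolation functions.

\medskip
\noindent{\bf Notation}.
Fix generic $p,q,t$ in the unit disc, where ``generic'' means outside
countably many hypersurfaces. Put $\cL=p^\Z q^\Z t^\Z$ and
$\N=\{0,1,\dots\}$, and read $a/bc$ as $a/(bc)$. Greek indices denote
\emph{pairs} of partitions, with relations and operations taken componentwise.
Thus a part is a pair $(l,m)$, and $(p,q)^{(l,m)}=p^lq^m$. A \emph{single}
partition is a pair whose first component is zero. Each symbol indexed by
pairs is a product of two \emph{halves}: its value on the second components,
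and its value on the first components with $p$ and $q$ exchanged.

Let $\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x)$. Multiple arguments of
$\theta$, $C$ or $\Gamma$ denote products. For single $\lambda$, the symbols
$C_\lambda(x;t)$, $C^-_\lambda(x;t)$, $C^+_\lambda(x;t)$ are the products over
$(i,j)\in\lambda$ of
\[
\theta(q^{j-1}t^{1-i}x),\qquad
\theta(q^{\lambda_i-j}t^{\lambda'_j-i}x),\qquad
\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}x),
\]
respectively. From now on the base is displayed only when it is $t^2$. Set
\[
\Delta^0_\lambda(a|b_1,\dots,b_k)=\prod_r\frac{C_\lambda(b_r)}{C_\lambda(pqa/b_r)},
\qquad
\Delta_\lambda(a|b_1,\dots,b_k)=
\frac{C_{2\lambda^2}(pqa)\,\Delta^0_\lambda(a|b_1,\dots,b_k)}
     {C^-_\lambda(pq,t)\,C^+_\lambda(a,pqa/t)}.
\]
Separating odd and even rows gives
\begin{equation}\label{eq:split}
C_\lambda(x)=C_{\lambda^+}(x;t^2)\,C_{\lambda^-}(x/t;t^2),\qquad
\Delta^0_{\mu^2}(a|x)=\Delta^0_\mu(a/t|x,x/t;t^2).
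\end{equation}
Since $\theta(px)=-\theta(x)/x$, for every $c$
\begin{equation}\label{eq:mult}
(x,y)\mapsto(px,y/p)\quad\text{multiplies both $\theta(cx,cy)$ and
$\theta(c/x,c/y)$ by $y/px$.}
\end{equation}

The interpolation functions $\cR^{*(n)}_\lambda(z;a,b)$, $\ell(\lambda)\le n$,
are those of \cite{bctheta,xforms}; see also \cite{CG}, and
\cite[\S3.1]{ARW} for a summary. They vanish at $z_i=(p,q)^{\mu_i}t^{n-i}a$
unless $\lambda\subset\mu$. The binomial coefficients are given, for any large
$n$, by
\begin{equation}\label{eq:binom}
\ob{\lambda}{\mu}_{[a,b]}=\Delta^0_\lambda(a|b)\,\Delta_\mu(a/b|t^n)\,
\cR^{*(n)}_\mu(\dots,\sqrt a\,(p,q)^{\lambda_i}t^{1-i},\dots;
t^{1-n}\sqrt a,b/\sqrt a).
\end{equation}
Let $\M(x,y)$ be the triangular matrix with entries
$\ob{\lambda}{\mu}_{[x,x/y]}$, and let $\D(x|\dots)$ be the diagonal matrix
with entries $\Delta^0_\lambda(x|\dots)$. The diagonal entries of $\M(x,y)$
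are $C^+_\lambda(x)/C^+_\lambda(y)$. We need the following facts.

\smallskip
\emph{Jackson summation} \cite[Thm.~4.1, Cor.~4.3]{bctheta}. One has
$\M(x,x)=1$ and $\M(x,y)^{-1}=\M(y,x)$. If $de=pqyz/x$, then
\begin{equation}\label{eq:jackson}
\M(x,y)\,\D(y|d,e)\,\M(y,z)=\D(x|dx/y,ex/y)\,\M(x,z)\,\D(z|dx/y,ex/y)^{-1}.
\end{equation}
Taking $y,d$ generic shows that the poles of $\M(x,z)$ lie on curves where $x$
or $z$ is constant. Thus for generic $a$ we may specialize $b$ freely in
\eqref{eq:binom}. For $k,l,m\in\N$,
\begin{equation}\label{eq:support}
\ob{\lambda}{\mu}_{[a,t^kp^{-l}q^{-m}]}=0
\quad\text{unless $\lambda_{i+k}\le\mu_i+(l,m)$ for all $i$.}
\end{equation}
The cases $k=0$ and $l=m=0$ are \cite[Cors.~4.2 and 4.5]{bctheta}, and
\eqref{eq:jackson} combines them.

\smallskip
\emph{Connection coefficients} \cite[Cor.~4.14, Prop.~3.9]{bctheta}. Let $R_a$
be the column vector with entries $\cR^{*(n)}_\lambda(z;a,b)$, and let
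$y=t^{n-1}a/b$, $y'=t^{n-1}a'/b$. Then
\begin{equation}\label{eq:conn}
\D(y|t^{n-1}aa')^{-1}R_a=\M(y,y')\,\D(y'|t^{n-1}aa')^{-1}R_{a'}.
\end{equation}
For one value of $a$, the functions are products:
\begin{equation}\label{eq:prod}
\cR^{*(n)}_\lambda(z;pq/t^nb,b)=
\prod_{1\le i\le n}\frac{C_\lambda(pqz_i^{\pm1}/tb)}{C_\lambda(pqz_i^{\pm1}/b)}.
\end{equation}

\emph{Selberg averages}. Let
$\Gamma(x)=\prod_{i,j\ge0}(1-p^{i+1}q^{j+1}/x)/(1-p^iq^jx)$. When
$t^{2n-2}t_0t_1t_2t_3u_0u_1=pq$, let
$\langle f\rangle^{(n)}_{t_0,t_1,t_2,t_3,u_0,u_1}$ be the integral of $f$
against
\[
\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}
\prod_i\frac{\Gamma(u_0z_i^{\pm1},u_1z_i^{\pm1})\prod_r\Gamma(t_rz_i^{\pm1})}
{\Gamma(z_i^{\pm2})}\,\frac{dz_i}{z_i},
\]
normalized by $\langle1\rangle=1$. The contour separates the sequences of
poles tending to $0$ from those tending to $\infty$, and the result is
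meromorphic in the parameters. By \cite[Thm.~9.2]{xforms},
\begin{equation}\label{eq:hk}
\bigl\langle\cR^{*(n)}_\alpha(z;t_0,u_0)\,\cR^{*(n)}_\beta(z;t_1,u_1)\bigr\rangle
=h_{\alpha\beta}\prod_{r=2,3}
\frac{C_\alpha(t^{n-1}t_0t_r)\,C_\beta(t^{n-1}t_1t_r)}
     {C_\alpha(pq/u_0t_r)\,C_\beta(pq/u_1t_r)}.
\end{equation}
Here $h_{\alpha\beta}$ is a meromorphic function of $t_0,t_1,u_0,u_1$ alone
and is the product of its two halves; we do not need its value. Finally, let
$f$ be a linear combination of products of two interpolation functions,
indexed by single partitions and with second parameters $u_0$ and $u_1$. At
$t^{n-1}t_0t_1=q^{-m}$ the average is a sum of residues (\cite{vDS}; compare
\cite[Thm.~5.8]{bctheta}):
\begin{equation}\label{eq:res}
\langle f\rangle=\frac1Z\sum_{\mu\subset m^n}
\Delta_\mu(t^{2n-2}t_0^2|t^n,t^{n-1}t_0t_1,\dots,t^{n-1}t_0u_1)\,
f(\dots,q^{\mu_i}t^{n-i}t_0,\dots),
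\end{equation}
where the arguments of $\Delta_\mu$ run through $t_1,t_2,t_3,u_0,u_1$, and $Z$
is the same sum with $f=1$.

\section{The vanishing integral}\label{sec:van}

For parameters with $b^2v_0v_1v_2v_3=pqta^2$, put
\[
\Sigma_\lambda=\sum_\mu\ob{\mu^2}{\lambda}_{[a,b]}
\frac{\Delta_\mu(a/t|v_0,v_1,v_2,v_3;t^2)}{\Delta_\lambda(a/b|v_0,v_1,v_2,v_3)},
\qquad
X_\mu=\frac{\Delta_\mu(a/tb^2|v_0,v_1,v_2,v_3;t^2)}
           {\Delta_{\mu^2}(a/b^2|v_0,v_1,v_2,v_3)}.
\]
We use $\Sigma_\lambda$ only when it terminates. In this section $N=2n$,
$t^{2N-2}t_0t_1t_2t_3u^2=pq$, $v_{rs}=t^{N-1}t_rt_s$, and
\[
a=t^{2N-2}t_0^2,\qquad b=t^{N-1}t_0u,\qquad
(v_0,v_1,v_2,v_3)=(t^N,v_{01},v_{02},v_{03}).
\]
Thus $a/b^2=1/u^2$ and $v_{01}v_{23}=v_{02}v_{13}=v_{03}v_{12}=pq/u^2$. For a
function $f$ of $N$ variables, define
\[
L(f)=\bigl\langle f(\dots,t^{\pm1/2}z_i,\dots)\bigr\rangle
^{(n)}_{t^{1/2}t_0,t^{1/2}t_1,t^{1/2}t_2,t^{1/2}t_3,t^{-1/2}u,t^{1/2}u;\,t^2},
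\]
and let $G_\nu=L\bigl(\cR^{*(N)}_\nu(\,\cdot\,;t_0,u)\bigr)$. This is visibly
symmetric in $t_1,t_2,t_3$. We first bound its poles.

\begin{lem}\label{lem:poles}
$G_\nu$ is the product of its two halves. For single $\nu$ and generic
$t_0,u$, it is invariant under $(t_2,t_3)\mapsto(pt_2,t_3/p)$, and
\[
H_\nu:=C_\nu(pq/ut_1,pq/ut_2,pq/ut_3)\,G_\nu
\]
is holomorphic in $t_1,t_2,t_3$.
\end{lem}

\begin{proof}
At the points $t^{\pm1/2}z_i$ the product \eqref{eq:prod} telescopes, and
\eqref{eq:split} gives
\begin{align*}
\cR^{*(N)}_\kappa(\dots,t^{\pm1/2}z_i,\dots;pq/t^Nu,u)
&=\prod_{1\le i\le n}
\frac{C_\kappa(pqz_i^{\pm1}/t^{3/2}u)}{C_\kappa(pqz_i^{\pm1}/t^{-1/2}u)}\\
&=\cR^{*(n)}_{\kappa^+}(z;pq/t^{N-1/2}u,t^{-1/2}u;t^2)\,
  \cR^{*(n)}_{\kappa^-}(z;pq/t^{N+1/2}u,t^{1/2}u;t^2).
\end{align*}
Apply \eqref{eq:conn} before and after this factorization. It expresses the
integrand of $G_\nu$ as a linear combination of the functions
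\[
\cR^{*(n)}_\alpha(z;t^{1/2}t_0,t^{-1/2}u;t^2)\,
\cR^{*(n)}_\beta(z;t^{1/2}t_1,t^{1/2}u;t^2),
\qquad\alpha\subset\nu^+,\quad\beta\subset\nu^-.
\]
Hence by \eqref{eq:hk},
\[
G_\nu=\sum_{\alpha\subset\nu^+,\ \beta\subset\nu^-}c_{\alpha\beta}(t_0,t_1,u)
\prod_{r=2,3}\frac{C_\alpha(v_{0r};t^2)\,C_\beta(v_{1r};t^2)}
{C_\alpha(pq/ut_r;t^2)\,C_\beta(pq/tut_r;t^2)}.
\]
Every ingredient of this sum is a product of two halves, so the sum is too.
For single $\nu$, each term is invariant under the shift by \eqref{eq:mult},
and each denominator divides $C_\nu(pq/ut_2,pq/ut_3)$ by \eqref{eq:split}. So
$H_\nu$ can have poles only along curves where $t_1$ is constant. Being
symmetric in $t_1,t_2,t_3$, it has none.
\end{proof}

If $z_i=q^{\mu_i}t^{2n-2i}t^{1/2}t_0$, the points $t^{\pm1/2}z_i$ are the
points $q^{(\mu^2)_j}t^{N-j}t_0$. So for single $\nu$ and $v_1=q^{-m}$,
formula \eqref{eq:res} reads
\begin{equation}\label{eq:disc}
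G_\nu=\frac1Z\sum_{\mu\subset m^n}\Delta_\mu(a/t|v_0,v_1,v_2,v_3,b,b/t;t^2)\,
\cR^{*(N)}_\nu(\dots,q^{(\mu^2)_j}t^{N-j}t_0,\dots;t_0,u).
\end{equation}
By \eqref{eq:split} and \eqref{eq:binom}, this means that $Z=\Sigma_0$ and
\begin{equation}\label{eq:dict}
G_\nu=\Delta^0_\nu(a/b|v_1,v_2,v_3)\,\Sigma_\nu/\Sigma_0
\qquad(\nu\subset m^N).
\end{equation}

\begin{lem}\label{lem:zeros}
For single $\nu$ and generic $t_0,u$, the function $H_\nu$ vanishes wherever
$C_{\nu^+}(v_2;t^2)$ does.
\end{lem}

\begin{proof}
Fix $v_2$ at such a zero and take $v_1=q^{-m}$. The parameters $a,b$ are still
free, so the terms of \eqref{eq:disc} are finite. Also $Z$ is generically
nonzero, as it equals $1$ at $b=1$. The interpolation function vanishes unless
$\nu\subset\mu^2$. But then $\nu^+\subset\mu$, and the factor $C_\mu(v_2;t^2)$
of $\Delta_\mu$ vanishes. So $G_\nu=0$ at $v_1=q^{-m}$ for every $m$. As
$G_\nu$ is an elliptic function of $v_1$, it is zero.
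\end{proof}

Now define
\[
S_\lambda=\sum_{\nu\subset\lambda}\M(a/b^2,a/b)_{\lambda\nu}\,
\frac{\cR^{*(N)}_\nu(\,\cdot\,;t_0,u)}{\Delta^0_\nu(a/b|v_1,v_2,v_3)},
\qquad
K_\lambda=C_\lambda(v_1,v_2,v_3)\,S_\lambda.
\]
By \cite[Defn.~12]{bctheta}, $S_\lambda/\Delta^0_\lambda(1/u^2|1/b)$ is the
biorthogonal function
$\tilde\cR^{(N)}_\lambda(\,\cdot\,;t_0{:}t_1,t_2,t_3;u,u)$. Its parameter
symmetry is known \cite{bctheta,xforms}; we rederive it to confirm the
normalization.

\begin{lem}\label{lem:sym}
$K_\lambda$ is symmetric in $t_0,t_1,t_2,t_3$.
\end{lem}

\begin{proof}
Only the exchange of $t_0$ and $t_1$, denoted by a prime, needs checking. Put
$x=1/u^2$, $y=t^{N-1}t_0/u$, $d=pq/ut_3$ and $e=pq/ut_2$. Then $de=pqyy'/x$,
$dx/y=v_{12}$ and $ex/y=v_{13}$. By \eqref{eq:conn} and \eqref{eq:jackson},
\[
S=\M(x,y)\,\D(y|d,e)\,\M(y,y')\,\D(y'|v_{01})^{-1}R_{t_1}
 =\D(x|v_{12},v_{13})\,S',
\]
and $\Delta^0_\lambda(x|v_{12},v_{13})
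=C_\lambda(v_{12},v_{13})/C_\lambda(v_{02},v_{03})$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.7 and Cor.~4.9]{litt}}]\label{thm:van}
Let $\lambda$ be a partition pair with $\ell(\lambda)\le N$. For generic
parameters, $L(S_\lambda)=0$ unless $\lambda$ has the form $\mu^2$, and
$L(S_{\mu^2})=X_\mu$. Equivalently,
\begin{equation}\label{eq:int}
G_\lambda=\Delta^0_\lambda(a/b|v_1,v_2,v_3)\sum_\mu\ob{\lambda}{\mu^2}_{[a/b,b]}X_\mu.
\end{equation}
\end{thm}

\begin{proof}
The two statements are related by inverting $\M(a/b^2,a/b)$. By
Lemma~\ref{lem:poles} and the symmetry between $p$ and $q$, we may assume that
$\lambda$ is single. Fix generic $t_0,t_1,u$, and regard
\[
L(K_\lambda)=\sum_{\nu\subset\lambda}\M(a/b^2,a/b)_{\lambda\nu}\,
\frac{C_\lambda(v_1,v_2,v_3)}{C_\nu(v_1,v_2,v_3)}\,H_\nu
\]
as a function of $t_2$, with $t_3$ determined by the balancing condition. The
matrix entries are constants. By Lemma~\ref{lem:poles} and \eqref{eq:mult},
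the function is holomorphic, and $t_2\mapsto pt_2$ multiplies it by
$(t_3/pt_2)^{|\lambda|}$. Unless it is identically zero, it therefore has
exactly $2|\lambda|$ zeros modulo $p^\Z$.

Every term is divisible by $C_{\lambda^+}(v_2;t^2)$: the boxes of $\nu^+$ are
supplied by Lemma~\ref{lem:zeros}, and the other boxes by
$C_\lambda(v_2)/C_\nu(v_2)$. Since $L$ and $K_\lambda$ are both symmetric in
$t_0,\dots,t_3$, the sum vanishes at all zeros of
\[
C_{\lambda^+}(v_{02},v_{03},v_{12},v_{13};t^2).
\]
By genericity these are $4|\lambda^+|$ distinct points. So $L(K_\lambda)=0$
unless $|\lambda^+|\le|\lambda^-|$. As $\lambda^-\subset\lambda^+$, this
forces $\lambda=\mu^2$.

If $\lambda=\mu^2$, the quotient
$L(K_\lambda)/\prod_{r<s}C_\mu(v_{rs};t^2)$ is holomorphic in $t_2$ and
elliptic by \eqref{eq:mult}, hence constant. By symmetry it is unchanged when
any two of the $t_r$ vary with fixed product, so it depends only on $u$. On
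the other hand, \eqref{eq:split} gives
\[
C_{\mu^2}(v_1,v_2,v_3)\,X_\mu=
\frac{\Delta_\mu(1/tu^2|t^N;t^2)}{\Delta_{\mu^2}(1/u^2|t^N)}
\prod_{0\le r<s\le3}C_\mu(v_{rs};t^2).
\]
Thus $L(S_{\mu^2})/X_\mu$ depends only on $u$. Keeping $u,t_2$ generic, take
$v_1=q^{-m}$ with $m\ge\mu_1$, so that \eqref{eq:dict} applies, and then let
$b\to1$. All the binomial matrices become the identity. Hence $\Sigma_0=1$ and
$L(S_{\mu^2})=\Sigma_{\mu^2}=X_\mu\ne0$, so the quotient is $1$.
\end{proof}

\begin{rem}
The factors $C^\pm$ of the $\Delta$-symbols were never manipulated. They enter
the answer through the weights of \eqref{eq:res} at $b=1$.
\end{rem}

\section{The binomial Littlewood identity}\label{sec:binom}

The first form of the Littlewood identity is the discrete case of
Theorem~\ref{thm:van}.

\begin{thm}[{\cite[Thm.~4.5]{litt}}]\label{thm:gen}
Let $b^2v_0v_1v_2v_3=pqta^2$, and suppose that $\{v_0,v_1,v_2,v_3,b,b/t\}$
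contains an element $t^{2n}$ and an element $p^{-l}q^{-m}$, with
$l,m,n\in\N$, the parameters being otherwise generic. If the first element is
a $v_r$, assume $\ell(\lambda)\le2n$; if the second is, assume
$\lambda_1\le(l,m)$. Then
\[
\Sigma_\lambda=\Sigma_0\sum_\mu\ob{\lambda}{\mu^2}_{[a/b,b]}X_\mu.
\]
\end{thm}

\begin{proof}
Both sides are products of two halves, so we may restrict to single
partitions. Solve the balancing condition for $v_3$. By \eqref{eq:mult}, every
term of every sum is elliptic in each of $v_0,v_1,v_2$. In particular,
$v_1=p^{-l}q^{-m}$ may be replaced by $q^{-m}$. For $v_0=t^{2n}$ and
$v_1=q^{-m}$, the claim follows by comparing \eqref{eq:dict} with
\eqref{eq:int}. This settles termination by the $v_r$, since if one $v_r$
serves both purposes then $\lambda=0$.

If $b$ or $b/t$ is the element $t^{2n}$, then \eqref{eq:support} bounds
$\ell(\mu)$ independently of $v_0$. If it is the element $p^{-l}q^{-m}$, then
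\eqref{eq:support} bounds $\mu_1=(\mu^2)_2$ independently of $v_1$. In either
case both sides are elliptic functions of the parameter so freed, and they
agree at $v_0=t^{2j}$, respectively $v_1=q^{-j}$, for all large $j$. So they
agree identically. If $b$ serves both purposes, free $v_0$ and then $v_1$.
\end{proof}

\section{The skew Littlewood identity}\label{sec:skew}

For a list $v$ of even length with product $V$, the skew interpolation
functions $\cR^*_{\lambda/\kappa}([v];A,B)$ are by definition the entries of
\begin{equation}\label{eq:skewdef}
\cR^*([v];A,B)=\M(A/B,pq/B^2)\,\D(pq/B^2|\dots,pq/Bv_r,\dots)\,\M(pq/B^2,A/BV).
\end{equation}
For a list $y$ of odd length with product $W$, define a column vector $F[y;B]$
by
\[
F_\lambda[y;B]=\sum_\mu\M(W/B,pq/B^2)_{\lambda\mu}\,
\Delta^0_\mu(pq/B^2|\dots,pq/By_r,\dots).
\]
It is unchanged by reordering $y$, or by inserting or deleting a
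\emph{trivial pair} $x,1/x$. Cancelling inverse matrices gives
\begin{equation}\label{eq:branch}
\cR^*([v];VW,B)\,F[y;B]=F[v,y;B].
\end{equation}
The expansion \eqref{eq:conn} in the products \eqref{eq:prod} says that for
$k\ge\ell(\lambda)$,
\begin{equation}\label{eq:lift}
F_\lambda[t^{1/2}z_1^{\pm1},\dots,t^{1/2}z_k^{\pm1},w/t^k;B]
=\Delta^0_\lambda(w/B|t^k)\,\cR^{*(k)}_\lambda(z;t^{1/2-k}w,t^{-1/2}B).
\end{equation}
Define the \emph{staircase} $s_\rho(w)=(f_0,\dots,f_{2k})$ by
\[
f_{2i}=(p,q)^{\rho_{i+1}}w/t^i,\qquad f_{2i+1}=t/f_{2i}.
\]
Its product is $w$, and up to trivial pairs it does not depend on
$k\ge\ell(\rho)$. Comparing \eqref{eq:lift} with \eqref{eq:binom}, we obtain
\begin{equation}\label{eq:stair}
\M(w^2/t,w/B)_{\rho\lambda}
=\Delta^0_\rho(w^2/t|wB/t)\,\Delta_\lambda(w/B|)\,F_\lambda[s_\rho(w);B].
\end{equation}

Let $\gamma=(pqt)^{1/2}$. The nonskew Littlewood sum is
\[
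\Lambda[y]=\sum_\mu\Delta_\mu(W^2/t^2\gamma|;t^2)\,F_{\mu^2}[y;t\gamma/W].
\]
By \eqref{eq:stair} it is a finite sum on staircases, and $\Lambda[w]=1$. With
$w=ta/V$, the skew identity to be proved is
\begin{equation}\label{eq:skew}
\sum_\mu\cR^*_{\mu^2/\lambda}([v];ta,\gamma/a)
\frac{\Delta_\mu(a^2/\gamma|;t^2)}{\Delta_\lambda(aw/\gamma|)}
=c\sum_\mu\cR^*_{\lambda/\mu^2}([v];a,\gamma/w)
\frac{\Delta_\mu(w^2/t^2\gamma|;t^2)}{\Delta_{\mu^2}(w^2/t\gamma|)},
\end{equation}
with $c$ independent of $\lambda$. One triangular matrix turns this into a
recurrence for $\Lambda$.

\begin{lem}\label{lem:equiv}
The identity \eqref{eq:skew} holds, with finite sums, for $\lambda$ and all
its subpartitions if and only if for all $\rho\subset\lambda$ one has, with
finite sums,
\begin{equation}\label{eq:rec}
\Lambda[v,s_\rho(w)]=c\,\Lambda[s_\rho(w)]
\prod_{x\in(v,\,w/t,\,1/a)}\frac{C_\rho(\gamma w/tx)}{C_\rho(\gamma wx/t)}.
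\end{equation}
\end{lem}

\begin{proof}
View both sides of \eqref{eq:skew} as column vectors, and multiply each term
by the invertible triangular matrix $\M(w^2/t,aw/\gamma)$. By \eqref{eq:stair}
with $B=\gamma/a$ and \eqref{eq:branch}, the $\rho$th entry on the left
becomes
\[
\Delta^0_\rho(w^2/t|\gamma w/ta)\,\Lambda[v,s_\rho(w)].
\]
On the right, the matrix cancels the first factor of \eqref{eq:skewdef}. By
\eqref{eq:stair} with $B=t\gamma/w$, what remains is
\[
c\,\Delta^0_\rho(w^2/t|\gamma,\dots,\gamma w/tv_r,\dots)\,\Lambda[s_\rho(w)].
\]
Finally, $\Delta^0_\rho(w^2/t|\gamma w/tx)=C_\rho(\gamma w/tx)/C_\rho(\gamma wx/t)$.
\end{proof}

This recurrence has a product solution. Let
\[
\Gamma^+_{p,q,t}(x)=\prod_{i,j,k\ge0}(1-p^iq^jt^kx)(1-p^{i+1}q^{j+1}t^{k+1}/x),
\]
and put $g(x)=\Gamma^+_{p,q,t}(\gamma x)$, $h(x)=\Gamma^+_{p,q,t^2}(\gamma x)$
and $\omega(x,z)=g(x/z)/g(xz)$. Define
\[
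\Pi(x_1,\dots,x_{2m})=g(1)^{m-1}g(t)\,
\frac{\prod_{i<j}\omega(x_i,x_j)}{\prod_ih(x_i^2)},\qquad
P[y]=\Pi(y,t/W).
\]

\begin{lem}\label{lem:prod}
$P$ is symmetric and unaffected by trivial pairs, and $P[w]=P[x,t/x,w]=1$. It
satisfies \eqref{eq:rec} in place of $\Lambda$, with $c=P[v,w]$.
\end{lem}

\begin{proof}
The infinite products give $g(x)=g(1/x)=h(x)h(1/x)$, $h(1/x)=h(tx)$ and
$g(tx)=\Gamma(\gamma x)g(x)$. Hence $\omega$ is symmetric,
$\omega(1/x,z)=\omega(x,z)^{-1}$, trivial pairs cancel from $\Pi$, and
$\Pi(x,t/x)=1$. This proves the first sentence.

Let $U=(s_\rho(w),1/w)$. Appending $U$ to a list $J$ multiplies $\Pi(J)$ by
$\prod_{x\in J,\,z\in U}\omega(x,z)$ and by a factor depending only on $U$.
Comparing $J=(v,w,1/a)$ with $J=(w,t/w)$ gives
\[
\frac{P[v,s_\rho(w)]}{P[v,w]\,P[s_\rho(w)]}
=\prod_{x\in(v,\,w/t,\,1/a)}\ \prod_{z\in U}\omega(x,z).
\]
The inner product is $1$ for $\rho=0$, and
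$\omega(x,z)\,\omega(x,t/z)=\Gamma(\gamma z/tx)/\Gamma(\gamma zx/t)$. So by
the difference equations of $\Gamma$ it equals
$x^jC_\rho(\gamma w/tx)/C_\rho(\gamma wx/t)$, where $j=2\sum_il_im_i$ if
$\rho_i=(l_i,m_i)$. The powers of $x$ cancel because $Vw/ta=1$.
\end{proof}

It remains to deal with termination. A \emph{pairing} of a list of odd length
splits all entries but one into pairs with products $t^{n_i}p^{-l_i}q^{-m_i}$,
where $n_i,l_i,m_i\in\N$. It is \emph{vertical} if all $l_i=m_i=0$, and
\emph{horizontal} if $\sum n_i\le1$. A list is \emph{terminating} if it has a
pairing of each kind. The list $(v,w)$ is \emph{terminating for $\lambda$} if
moreover, in both pairings, $\lambda_{n_i+1}\le(l_i,m_i)$ whenever $w$ lies in
the $i$th pair. These are the termination conditions of \cite[\S\S3--4]{litt}.

Specializing to such lists meets no poles. Indeed, \eqref{eq:stair} with $B$
generic shows that $\M(x,z)$ has no pole along a curve where $x$ is constant.
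Since it is the inverse of the triangular matrix $\M(z,x)$, it can have poles
only at $z\in\cL$. Now the two pairings join the entries of a terminating list
into one path and some even cycles, each with one free parameter. So for
generic terminating $(v,w)$ we have $a^2,w^2\notin\cL$, and $\gamma$ is not a
monomial in $p,q,t,a$ and the $v_r$. These two conditions keep every matrix
above finite and every denominator nonzero, and we assume them from now on.

\begin{prop}[{\cite[Thm.~4.2]{litt}}]\label{prop:nonskew}
If $y$ is terminating, then $\Lambda[y]$ is a finite sum and equals $P[y]$.
\end{prop}

\begin{proof}
First take $v=(x,t/x)$, so that $w=a$. By \eqref{eq:jackson},
\[
\cR^*([x,t/x];A,B)=\D(A/B|A/x,Ax/t)\,\M(A/B,A/tB)\,\D(A/tB|A/x,Ax/t)^{-1}.
\]
In view of \eqref{eq:split}, the identity \eqref{eq:skew} is then the case
\[
(a,b;v_0,v_1,v_2,v_3)\mapsto(ta^2/\gamma,\,t;\ ta/x,\,a/x,\,ax,\,ax/t)
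\]
of Theorem~\ref{thm:gen}, multiplied by
$\Delta^0_\lambda(a^2/\gamma|a/x,ax/t)$. Here $c=\Sigma_0=1$ by
\eqref{eq:support}. So by the two lemmas, $\Lambda$ and $P$ change by the same
factor on passing from $s_\rho(w)$ to $(x,t/x,s_\rho(w))$. The specialization
$x=p^lq^mtw$ adds a first row $(l,m)\ge\rho_1$ to the staircase. By induction
on the number of rows, the claim holds for all lists $s_\rho(w)$ and
$(x,t/x,s_\rho(w))$.

Up to order and trivial pairs, there are no other terminating lists. To see
this, note that deleting a trivial pair preserves both kinds of pairing: join
the two former partners, or leave a lone partner unpaired. So assume $y$ has
no trivial pairs. If a horizontal pair has $n_i=1$, then one of its entries
$x$ is vertically paired, with product $t^j$, $j\ge1$. Replace $x$ by $x/t$,
set aside $(x,t/x)$, and delete trivial pairs again. Now all horizontal pairs
have $n_i=0$. The product of the entries of a cycle would lie in
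$t^\N\cap p^{-\N}q^{-\N}=\{1\}$, making its pairs trivial. So the list is a
single path, with consecutive products alternately in $t^\N$ and
$p^{-\N}q^{-\N}$. Inserting trivial pairs to split each $t^j$ into $j$ factors
$t$ turns it into a staircase.
\end{proof}

\begin{thm}[{\cite[Thm.~4.4]{litt}}]\label{thm:skew}
If $(v,w)$ is terminating for $\lambda$, and otherwise generic, then
\eqref{eq:skew} holds with $c=\Pi(v,w,1/a)$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:equiv} and~\ref{lem:prod} and
Proposition~\ref{prop:nonskew}, it suffices to show that $(v,s_\rho(w))$ is
terminating for each $\rho\subset\lambda$. Write
$s_\rho(w)=(f_0,\dots,f_{2k})$ with $k$ large, and extend each of the two
pairings of $(v,w)$ as follows. If $w$ is paired with $e$ and
$we=t^np^{-l}q^{-m}$, pair $e$ with $f_{2n}$. Their product lies in
$p^{-\N}q^{-\N}$, since $\rho_{n+1}\le(l,m)$. If $w$ is unpaired, leave
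$f_{2k}$ unpaired in the vertical case and $f_0$ in the horizontal case. Then
pair the other $f_i$ consecutively. Since $f_{2i}f_{2i+1}=t$ and
$f_{2i-1}f_{2i}=(p,q)^{\rho_{i+1}-\rho_i}$, the new pairing is of the same
kind as the old one.
\end{proof}

\end{document}
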